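\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathrsfs, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}
\usepackage[margin=1.12in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Mainthm}{Theorem}
\renewcommand{\theMainthm}{\Alph{Mainthm}}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\tot}{\mathbb E}
\newcommand{\phy}{\mathbb E_\vee}
\newcommand{\intl}{\mathbb E_<}
\DeclareMathOperator{\rk}{rk}

\title[Linear repetitivity via facet forms]{Linear repetitivity of polytopal cut and project sets: a short proof via facet forms}
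\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koivusalo and Walton proved that an aperiodic, weakly homogeneous cut and project scheme with convex polytopal window is linearly repetitive ({\bf LR}) exactly when it has minimal complexity ({\bf C}) and is Diophantine ({\bf D}). We give a short, self-contained proof of this theorem. To each facet of the window we attach a single linear form in integer variables, and all of the Diophantine approximation is done one form at a time. The tools are linear algebra, elementary convexity and the pigeonhole principle. The proof does not need the formula for the complexity exponent, acceptance domains of subsystems, patch frequencies or Minkowski's theorems.
\end{abstract}

\maketitle

\section*{Introduction}

Two functions are commonly used to measure how ordered a point pattern in $\R^d$ is. The \emph{complexity} $p(r)$ counts its patches of radius $r$, and the \emph{repetitivity} $\rho(r)$ measures how far one may have to travel to see all of them. A pattern with $\rho(r) \ll r$ is \emph{linearly repetitive} ({\bf LR}). Lagarias and Pleasants proposed such patterns as models of perfectly ordered quasicrystals, and asked which cut and project sets are among them \cite[Problem 8.3]{LP03}.

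For Sturmian sequences the answer goes back to Morse and Hedlund \cite{MH40}: the slope must be badly approximable. Haynes, Koivusalo and Walton \cite{HKW18} treated cubical windows in all dimensions. Koivusalo and Walton \cite{KW22} then settled the case of convex polytopal windows whose facets are positioned rationally with respect to the lattice, a condition called \emph{weak homogeneity}. Their proof rests on a formula for the growth of $p(r)$ \cite{Jul10,KW21} and on a theory of decompositions originating in \cite{FHK02}. Walton \cite{Wal24} developed these methods further to cover non-convex windows and, with an inhomogeneous Diophantine condition, schemes which are not weakly homogeneous.

The purpose of this paper is to prove the main theorem of \cite{KW22} by a shorter route. That theorem is the equivalence of (1) and (2) below. Condition (3) is an intermediate step.

\begin{Mainthm} \label{thm: main}
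Let $\mathcal S$ be a polytopal cut and project scheme which is aperiodic and weakly homogeneous. Then these three conditions on $\mathcal S$ are equivalent:
\begin{enumerate}
	\item {\bf LR};
	\item {\bf C} and {\bf D};
	\item {\bf R} and {\bf B}.
\end{enumerate}
The implications $(1) \Rightarrow (2) \Rightarrow (3)$ hold without weak homogeneity.
\end{Mainthm}

\subsection{Further details on the properties and the proof}

Property {\bf C} says that $p(r) \ll r^d$. Property {\bf D} says that the projected lattice is badly approximable in each factor of a suitable splitting of the internal space (Definition \ref{def: D}). For the other two, take a linear form which is constant on a facet $H$ of the window. Its values on the projected lattice form a subgroup of $\R$, of rank $\delta_H+1$, say. The rank condition {\bf R} asks that the $\delta_H$ sum to $d$ over every maximal set of facets with independent normals. Property {\bf B} asks that each of these subgroups of $\R$ is badly approximable.

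\begin{example}
In the Ammann--Beenker scheme $d=2$, the projected lattice is $\Z[\zeta] \subset \mathbb C$ with $\zeta = e^{\pi i/4}$, and the window is an octagon whose edge vectors are the powers of $\zeta$. Its vertices differ by elements of $\Z[\zeta]$, which gives weak homogeneity. Each form $x \mapsto \operatorname{Im}(\zeta^{-j}x)$ maps $\Z[\zeta]$ onto $\Z + \frac{1}{\sqrt 2}\Z$. So every $\delta_H$ equals $1$, giving {\bf R}, and {\bf B} holds because $1/\sqrt2$ is a quadratic irrational.
\end{example}

Several ingredients come from earlier work, although we prove all that we use. For cubical windows, (3) is essentially the criterion of \cite{HKW18}. That {\bf C} forces {\bf R} is known from \cite{KW22}; see also \cite{Wal24}. Counting cuts through a small box (Lemma \ref{lem: count}) is the method of \cite{KW21}, following \cite{Jul10}. From \cite{KW22} we take the exchange of one hyperplane in a flag (Lemma \ref{lem: exchange}), the observation that vertices of cut regions have bounded denominators, and the plan of reaching cut regions by transference.

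The savings over \cite{KW22} come mainly from three arguments.
\begin{itemize}
	\item We pass from {\bf C} to {\bf R} by showing that a relation among the rows of one integer matrix would contradict density of the projected lattice. This replaces the perturbation of the window, the `hyperplane spanning' theorem and the chains of rank inequalities in \cite{KW22}. The inverse of the same matrix then supplies every splitting of the lattice that we need.
	\item To get {\bf D} from {\bf LR} we use only the pattern `$y$ is present and $y+\gamma_\vee$ is absent'. Its repetition covers the window by thin slabs, and we compare volumes. No small acceptance domain has to be built, and no ergodic theorem is used.
	\item For the converse we take a barycentre of vertices of a cut region. It still has bounded denominator, so {\bf B} keeps it away from every cut. This works in the whole window at once, and removes the need to study cut regions of subsystems or balls inscribed in polytopes.
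\end{itemize}

\subsection{Organisation of paper}
Section \ref{sec: basic} contains the definitions. Section \ref{sec: complexity} shows that {\bf C} implies {\bf R}, and Section \ref{sec: decomp} identifies the decompositions and exponents which occur in {\bf D}. In Section \ref{sec: dio} we prove $(2) \Rightarrow (3)$ and a transference lemma. Section \ref{sec: necessity} proves $(1) \Rightarrow (2)$, and Sections \ref{sec: barycentres} and \ref{sec: sufficiency} prove $(3) \Rightarrow (1)$. Section \ref{sec: further} is not needed for the theorem.

\subsection{Summary of notation}
We keep the notation of \cite{KW22} where possible.
\begin{itemize}
	\item $\tot = \phy \oplus \intl$ : total, physical and internal spaces, of dimensions $k$, $d$ and $n$.
	\item $\Gamma$, $W$, $\sH$ : the lattice, the window and the set of hyperplanes spanned by its facets.
	\item $\Gamma(r)$, $P_r(x)$ : the lattice points of norm at most $r$, and those among them which keep $x$ in $W$.
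	\item $\ell_H = L_H \circ A_H$ : the form defining $H$, factored through an integer matrix $A_H$.
	\item $X \ll Y$ : $X \leq cY$ for a constant $c>0$ depending only on the scheme and on choices which have been fixed. We write $X \asymp Y$ if $X \ll Y \ll X$. Radii $r$ are always at least $1$.
\end{itemize}

\section{Basic notions and facet forms} \label{sec: basic}

An aperiodic {\bf polytopal cut and project scheme} $\mathcal S = (\tot,\phy,\intl,\Gamma,W)$ consists of a real vector space $\tot = \phy \oplus \intl$, with $\dim \phy = d \geq 1$, $\dim \intl = n \geq 1$ and $k = d+n$, a lattice $\Gamma \leqslant \tot$, and a compact convex polytope $W \subset \intl$ with non-empty interior. The components of $x \in \tot$ are written $x_\vee$ and $x_<$. Both projections are required to be injective on $\Gamma$ (for the second, this is aperiodicity), and $\Gamma_<$ is required to be dense in $\intl$. As usual, $W$ is placed in {\bf non-singular} position, $\Gamma_< \cap \partial W = \emptyset$. The associated cut and project set is
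\[
\Lambda \coloneqq \{\gamma_\vee \mid \gamma \in \Gamma,\ \gamma_< \in W\}.
\]

We choose coordinates so that $\tot = \R^k$ and $\Gamma = \Z^k$. None of the properties in Theorem \ref{thm: main} depends on a choice of norms, so we take $\|x\| = \max\{\|x_\vee\|,\|x_<\|\}$ on $\tot$, scaled so that $W$ has diameter at most $1$. Other coordinate spaces carry the maximum norm. Let $\Gamma(r) \coloneqq \{\gamma \in \Gamma \mid \|\gamma\| \leq r\}$.

\subsection{Patches and linear repetitivity}
The {\bf $r$-patch} at $y \in \Lambda$ is the set of vectors of norm at most $r$ in $\Lambda - y$, and $p(r)$ is the number of different $r$-patches. Property {\bf C} means that $p(r) \ll r^d$. Property {\bf LR} means that every $r$-patch occurs within distance $\ll r$ of every point of $\Lambda$.

To read these in the internal space, put $W_\Gamma \coloneqq W \cap \Gamma_<$, a dense subset of $W$, and
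\[
P_r(x) \coloneqq \{\gamma \in \Gamma(r) \mid x + \gamma_< \in W\} \qquad (x \in W).
\]
If $\lambda \in \Gamma$ and $\lambda_< \in W$, then the $r$-patch at $\lambda_\vee$ is $P_r(\lambda_<)_\vee$. Thus $p(r)$ counts the sets $P_r(x)$ with $x \in W_\Gamma$, and {\bf LR} says that
\begin{equation} \label{eq: LR}
\begin{gathered}
\text{for all $r \geq 1$ and $x, x_0 \in W_\Gamma$ there is $\eta \in \Gamma$ with} \\
\|\eta\| \ll r, \qquad x+\eta_< \in W, \qquad P_r(x+\eta_<) = P_r(x_0).
\end{gathered}
\end{equation}
Any such $\eta$ has $\|\eta_<\| \leq 1$.

\subsection{Facet forms}
Let $\sH$ be the set of affine hyperplanes of $\intl$ spanned by the facets of $W$. Choose linear forms $\ell_H$ on $\intl$ and numbers $a_H$ with
\[
H = \{\ell_H = a_H\}, \qquad W = \bigcap_{H \in \sH} \{\ell_H \leq a_H\},
\]
and extend $\ell_H$ to $\tot$ by $\ell_H(x) \coloneqq \ell_H(x_<)$. A subset $f \subseteq \sH$ is a {\bf flag} if the $\ell_H$ with $H \in f$ are a basis of the dual of $\intl$. As $W$ is bounded, the $\ell_H$ span this dual space, so every $H$ belongs to a flag.

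The group $\ell_H(\Gamma)$ is finitely generated and dense in $\R$, so it is free of rank $\delta_H + 1$ for some integer $\delta_H \geq 1$. Take a basis of it as the coefficients of a linear form $L_H$ on $\R^{\delta_H+1}$, which we call the {\bf facet form} of $H$. Then $L_H$ is injective on $\Z^{\delta_H+1}$, and there is an integer matrix $A_H$ with
\[
\ell_H = L_H \circ A_H, \qquad A_H(\Gamma) = \Z^{\delta_H+1}.
\]
The {\bf stabiliser} of $H$ is $\Gamma^H \coloneqq \Gamma \cap \ker \ell_H = \Gamma \cap \ker A_H$.

\begin{definition}
The scheme has property {\bf R} if $\sum_{H \in f} \delta_H = d$ for every flag $f$. It has property {\bf B} if $|L_H(q)| \gg \|q\|^{-\delta_H}$ for all $H \in \sH$ and all non-zero $q \in \Z^{\delta_H+1}$.
\end{definition}

\subsection{Weak homogeneity and property {\bf D}}
The remaining definitions are those of \cite{KW22}, expressed using the forms $\ell_H$.

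\begin{definition} \label{def: wh}
The scheme is {\bf weakly homogeneous} if there are $o \in \intl$ and $N \in \N$ such that, for all $H \in \sH$, we have $o \in H + \frac1N \Gamma_<$, that is, $a_H - \ell_H(o) \in \frac1N \ell_H(\Gamma)$.
\end{definition}

A {\bf decomposition} is a splitting $\intl = X_1 \oplus \cdots \oplus X_m$ into non-zero subspaces, with $m=1$ allowed, such that each $\ell_H$ vanishes on all but one of them. Geometrically, $W$ is a sum of polytopes $W_i \subset X_i$. Let $\sH_i$ consist of those $H$ for which $\ell_H$ does not vanish on $X_i$, and put
\[
\Gamma_i \coloneqq \{\gamma \in \Gamma \mid \gamma_< \in X_i\}, \qquad k_i \coloneqq \rk \Gamma_i, \qquad n_i \coloneqq \dim X_i, \qquad \delta_i \coloneqq \frac{k_i-n_i}{n_i}.
\]
The decomposition has {\bf constant stabiliser rank} if, for each $i$, the rank of $\Gamma_i \cap \Gamma^H$ is the same for all $H \in \sH_i$.

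\begin{definition} \label{def: D}
The scheme has property {\bf D} if it has a decomposition of constant stabiliser rank, with $\Gamma_1 + \cdots + \Gamma_m$ of finite index in $\Gamma$, such that
\begin{equation} \label{eq: D}
\|\gamma_<\| \gg \|\gamma\|^{-\delta_i} \quad \text{for all $i$ and all } \gamma \in \Gamma_i \setminus \{0\}.
\end{equation}
\end{definition}

The finite index condition makes each $(\Gamma_i)_<$ dense in $X_i$. We will see that it is automatic under {\bf C}.

\section{Schemes of minimal complexity} \label{sec: complexity}

For a flag $f$, stack the matrices $A_H$ to obtain an integer matrix
\[
A_f \colon \tot \to \prod_{H \in f} \R^{\delta_H+1}, \qquad A_f x \coloneqq (A_H x)_{H \in f}.
\]
If $\gamma \in \Gamma$ and $A_f \gamma = 0$, then $\ell_H(\gamma) = 0$ for all $H \in f$, so $\gamma_< = 0$ and hence $\gamma = 0$. The kernel of an integer matrix is spanned by integer vectors, so \emph{$A_f$ is injective}. It has $n + \sum_{H \in f} \delta_H$ rows and $n+d$ columns. Thus {\bf R} says precisely that every $A_f$ is invertible, and in that case we can prescribe the values of the forms in a flag independently.

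\begin{lemma} \label{lem: lift}
Assume {\bf R}. There is $\Delta \in \N$ such that, for any flag $f$ and any vectors $q_H \in \Z^{\delta_H+1}$, $H \in f$, some $\gamma \in \Gamma$ satisfies
\[
\ell_H(\gamma) = \Delta L_H(q_H) \ \text{ for all } H \in f, \qquad \|\gamma\| \ll \max_{H \in f} \|q_H\|.
\]
\end{lemma}

\begin{proof}
Let $\Delta$ be a common multiple of the finitely many $|\det A_f|$, and take $\gamma = \Delta A_f^{-1} (q_H)_{H \in f}$.
\end{proof}

To derive {\bf R} from {\bf C} we need a lower bound for the complexity.

\begin{lemma} \label{lem: count}
Let $\alpha_H \coloneqq \dim A_H(\phy)$. For every flag $f$ we have $p(r) \gg \prod_{H \in f} r^{\alpha_H}$.
\end{lemma}

\begin{proof}
For each $H \in f$ pick $w_H$ in the relative interior of the facet $W \cap H$. Choose non-empty open intervals $I_H$ so that the box $U \coloneqq \{x \in \intl \mid \ell_H(x) \in I_H \text{ for } H \in f\}$ lies in $W$, and is so small that $W$ agrees with the half-space $\{\ell_H \leq a_H\}$ on $w_H + U - U$, for each $H \in f$. Let
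\[
Y_H(r) \coloneqq \{\gamma \in \Gamma(r) \mid \gamma_< \in w_H - U\}.
\]
For $x \in U$ and $\gamma \in Y_H(r)$ we then have
\[
\gamma \in P_r(x) \iff \ell_H(x) \leq a_H - \ell_H(\gamma).
\]
The thresholds $a_H - \ell_H(\gamma) = \ell_H(w_H - \gamma_<)$ lie in $I_H$, and there are $\# A_H(Y_H(r))$ of them. Together they divide $U$ into a grid of open boxes. Each box meets $W_\Gamma$, and points in different boxes have different sets $P_r(x)$. Hence $p(r) \geq \prod_{H \in f} \# A_H(Y_H(r))$.

It remains to show that $\# A_H(Y_H(r)) \gg r^{\alpha_H}$ for large $r$. The open sets
\[
\Gamma + \{y \in \phy \mid \|y\| < s\} - (w_H - U)
\]
increase with $s$, and they cover $\tot$ because $\Gamma_<$ is dense. By compactness of $\tot/\Gamma$, one of them is all of $\tot$. So, for large $r$, every $y \in \phy$ with $\|y\| \leq r/2$ is within bounded distance of $Y_H(r)$. Applying $A_H$, a ball of radius $\gg r$ in the $\alpha_H$-dimensional space $A_H(\phy)$ lies within bounded distance of $A_H(Y_H(r))$. This set therefore has $\gg r^{\alpha_H}$ elements.
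\end{proof}

\begin{theorem} \label{thm: C => R}
{\bf C} implies {\bf R}.
\end{theorem}

\begin{proof}
Let $f$ be a flag. The space $A_f(\phy)$ has dimension $d$ and is contained in $\prod_{H \in f} A_H(\phy)$. By {\bf C} and Lemma \ref{lem: count} the product has dimension at most $d$, so the two spaces are equal.

Suppose that $\sum_{H \in f} u_H A_H = 0$ for some integer row vectors $u_H$. Then $(u_H)_{H \in f}$ annihilates $A_f(\phy) = \prod_{H \in f} A_H(\phy)$, so each linear form $u_H A_H$ vanishes on $\phy$. It follows that
\[
u_H A_H(\Gamma_<) = u_H A_H(\Gamma) \subseteq \Z.
\]
As $\Gamma_<$ is dense, $u_H A_H$ vanishes on $\intl$ too. Thus $u_H A_H = 0$, and $u_H = 0$ because $A_H$ is surjective. So the rows of $A_f$ are linearly independent. Its columns are too, so it is square.
\end{proof}

\section{Decompositions and their exponents} \label{sec: decomp}

Under {\bf R}, the decompositions which appear in {\bf D} can be read off from the numbers $\delta_H$.

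\begin{lemma} \label{lem: exchange}
Assume {\bf R}. Let $f$ be a flag and $K \in \sH$. Then $\ell_K$ is a linear combination of those $\ell_H$, $H \in f$, for which $\delta_H = \delta_K$.
\end{lemma}

\begin{proof}
Expand $\ell_K$ in the basis $(\ell_H)_{H \in f}$. If $\ell_H$ has a non-zero coefficient, then $(f \setminus \{H\}) \cup \{K\}$ is a flag. Applying {\bf R} to both flags gives $\delta_H = \delta_K$.
\end{proof}

\begin{proposition} \label{prop: decomp}
Assume {\bf R}. Then a decomposition of constant stabiliser rank exists. In any such decomposition, $\Gamma_1 + \cdots + \Gamma_m$ has finite index in $\Gamma$, and $\delta_H = \delta_i$ for all $H \in \sH_i$.
\end{proposition}

\begin{proof}
Take any decomposition and any flag $f$, and let $f_i \coloneqq f \cap \sH_i$. The isomorphism $(\ell_H)_{H \in f} \colon \intl \to \bigoplus_i \R^{f_i}$ sends each $X_i$ into $\R^{f_i}$, and hence onto it. So $\# f_i = n_i$ and
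\begin{equation} \label{eq: Gamma i}
\Gamma_i = \bigcap_{H \in f \setminus f_i} \Gamma^H,
\end{equation}
where an empty intersection means $\Gamma$. Since $A_f$ is an invertible integer matrix, this gives
\begin{equation} \label{eq: k i}
k_i = \sum_{H \in f_i} (\delta_H + 1).
\end{equation}
The sum $\Gamma_1 + \cdots + \Gamma_m$ is direct, so it has rank $k$ and therefore finite index in $\Gamma$. For $H \in \sH_i$ it follows that $\ell_H(\Gamma_i) = \ell_H(\Gamma_1 + \cdots + \Gamma_m)$ has rank $\delta_H+1$, so $\rk(\Gamma_i \cap \Gamma^H) = k_i - \delta_H - 1$. Thus the decomposition has constant stabiliser rank if and only if $\delta_H$ is constant on each $\sH_i$. By \eqref{eq: k i}, the constant value is then $k_i/n_i - 1 = \delta_i$.

For existence, use the $\ell_H$, $H \in f$, as coordinates on $\intl$. Group the coordinate axes according to the value of $\delta_H$, and let the $X_i$ be the spans of the groups. By Lemma \ref{lem: exchange}, each $\ell_K$ vanishes on every $X_i$ except the one belonging to the value $\delta_K$. So this is a decomposition with $\delta_H$ constant on each $\sH_i$.
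\end{proof}

\section{The Diophantine conditions {\bf D} and {\bf B}} \label{sec: dio}

\begin{proposition} \label{prop: CD => RB}
{\bf C} and {\bf D} imply {\bf R} and {\bf B}.
\end{proposition}

\begin{proof}
Theorem \ref{thm: C => R} gives {\bf R}. Take a decomposition as in {\bf D}, a hyperplane $H \in \sH_i$ and a non-zero $q \in \Z^{\delta_H+1}$. Choose a flag $f$ containing $H$. By Lemma \ref{lem: lift} there is $\gamma \in \Gamma$ with $\|\gamma\| \ll \|q\|$, with $\ell_H(\gamma) = \Delta L_H(q) \neq 0$, and with $\ell_K(\gamma) = 0$ for the other $K \in f$. Then $\|\gamma_<\| \ll |L_H(q)|$, and $\gamma \in \Gamma_i \setminus \{0\}$ by \eqref{eq: Gamma i}. As $\delta_i = \delta_H$,
\[
|L_H(q)| \gg \|\gamma_<\| \gg \|\gamma\|^{-\delta_H} \gg \|q\|^{-\delta_H}. \qedhere
\]
\end{proof}

The next lemma is a case of the classical transference principle \cite[Chapter V]{Cas57}. Since we deal with one form at a time, a greedy expansion in the style of Ostrowski suffices.

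\begin{lemma} \label{lem: transference}
Assume {\bf R} and {\bf B}. For every $s \geq 1$ and every $t \in \intl$ with $\|t\| \leq 1$, there is $\eta \in \Gamma$ with
\[
\|\eta\| \ll s, \qquad |\ell_H(\eta_< - t)| \ll s^{-\delta_H} \ \text{ for all } H \in \sH.
\]
\end{lemma}

\begin{proof}
Fix a flag $f$ and let $H \in f$. For $j \geq 0$, the form $L_H$ maps $\{0,1,\ldots,2^j\}^{\delta_H+1}$ injectively into an interval of length $\ll 2^j$. Subtracting two vectors with closest images gives an integer vector $u_j$ with $\|u_j\| \leq 2^j$ and $0 < L_H(u_j) \ll 2^{-j\delta_H}$. By {\bf B},
\[
L_H(u_j) \asymp 2^{-j\delta_H}.
\]
Let $2^J \leq s < 2^{J+1}$. Divide $\ell_H(t)/\Delta$ by $L_H(u_0)$ with remainder, divide that remainder by $L_H(u_1)$, and continue up to $L_H(u_J)$. The integer quotients $b_0,\ldots,b_J$ are bounded, because $\ell_H(t)$ and the ratios $L_H(u_{j-1})/L_H(u_j)$ are. So $q_H \coloneqq \sum_{j=0}^J b_j u_j$ satisfies
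\[
\|q_H\| \ll s, \qquad |\Delta L_H(q_H) - \ell_H(t)| < \Delta L_H(u_J) \ll s^{-\delta_H}.
\]
Lemma \ref{lem: lift} now gives $\eta$ with $\|\eta\| \ll s$ and the required estimate for each $H \in f$. Lemma \ref{lem: exchange} extends the estimate to all of $\sH$.
\end{proof}

\section{Proof that {\bf LR} implies {\bf C} and {\bf D}} \label{sec: necessity}

\begin{theorem} \label{thm: necessity}
{\bf LR} implies {\bf C} and {\bf D}. Moreover, it implies \eqref{eq: D} for every decomposition of constant stabiliser rank.
\end{theorem}

\begin{proof}
There are $\ll r^d$ lattice points $\eta$ with $\|\eta\| \ll r$ and $\|\eta_<\| \leq 1$. So \eqref{eq: LR}, with $x$ fixed, gives {\bf C}, and hence {\bf R}. By Proposition \ref{prop: decomp}, it remains to prove \eqref{eq: D} for any given decomposition of constant stabiliser rank.

Let $\gamma \in \Gamma_i \setminus \{0\}$ and $r \coloneqq \max\{1,\|\gamma\|\} \asymp \|\gamma\|$. Since $\gamma_< \neq 0$, adding it repeatedly to a point of $W_\Gamma$ eventually leads out of $W$. So there is $x_0 \in W_\Gamma$ with $\gamma \notin P_r(x_0)$. By \eqref{eq: LR}, for every $x \in W_\Gamma$ there is $\eta \in \Gamma$, with $\|\eta\| \ll r$ and $\|\eta_<\| \leq 1$, such that
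\[
x + \eta_< \in W, \qquad x + \eta_< + \gamma_< \notin W.
\]
Some inequality $\ell_H \leq a_H$ holds at the first of these points and fails at the second. For this $H$,
\begin{equation} \label{eq: slab}
\ell_H(\gamma) \neq 0 \quad \text{and} \quad |\ell_H(x) + \ell_H(\eta) - a_H| \leq |\ell_H(\gamma)|.
\end{equation}
The first condition forces $H \in \sH_i$, so $\delta_H = \delta_i$. The second places $x$ in a closed slab of width $\ll \|\gamma_<\|$, which is determined by $H$ and the integer vector $q = A_H \eta$.

We have $\|q\| \ll r$ and $|L_H(q)| \ll 1$. There are $\ll r^{\delta_i}$ choices for the first $\delta_i$ entries of $q$. These leave boundedly many choices for the last entry, whose coefficient in $L_H$ is non-zero. So $\ll r^{\delta_i}$ closed slabs of width $\ll \|\gamma_<\|$ cover $W_\Gamma$, and therefore cover its closure $W$. Comparing volumes gives $r^{\delta_i} \|\gamma_<\| \gg 1$, which is \eqref{eq: D}.
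\end{proof}

\section{Barycentres in cut regions} \label{sec: barycentres}

An {\bf $r$-cut} is a hyperplane $H - \gamma_<$ with $H \in \sH$ and $\gamma \in \Gamma(r)$. The connected components of $W$ with all $r$-cuts removed are the {\bf $r$-cut regions}. Each $H \in \sH$ is itself a cut, so a cut region consists of all points of $\intl$ lying strictly on a prescribed side of every $r$-cut. It is the interior of a convex polytope, and $P_r$ is constant on it.

The following lemma is our only use of weak homogeneity. It borrows a device familiar from linear programming (see \cite{Sch86}): averaging vertices of a rational polytope produces an interior point with controlled denominator.

\begin{lemma} \label{lem: barycentre}
Assume weak homogeneity, {\bf R} and {\bf B}. There is $c > 0$ such that, for all $r \geq 1$, every $r$-cut region $Q$ contains a set of the form
\[
\{z \in \intl \mid |\ell_H(z-b)| < c r^{-\delta_H} \text{ for all } H \in \sH\}, \qquad b \in Q.
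\]
\end{lemma}

\begin{proof}
With $o$ and $N$ as in Definition \ref{def: wh}, every $r$-cut has an equation
\begin{equation} \label{eq: cut}
\ell_H(z - o) = \tfrac1N L_H(q), \qquad q \in \Z^{\delta_H+1}, \quad \|q\| \ll r.
\end{equation}
A vertex of $\overline Q$ is the unique solution of $n$ such equations whose hyperplanes $H$ form a flag. By Lemma \ref{lem: lift} it equals $o + \gamma_</(N\Delta)$ for some $\gamma \in \Gamma$ with $\|\gamma\| \ll r$. Let $b$ be the barycentre of $n+1$ affinely independent vertices of $\overline Q$. Then $b \in Q$, and
\[
b = o + \frac{\beta_<}{(n+1)N\Delta} \qquad \text{for some } \beta \in \Gamma \text{ with } \|\beta\| \ll r.
\]
For any $r$-cut \eqref{eq: cut} we therefore have
\[
\ell_H(b-o) - \tfrac1N L_H(q) = \frac{L_H(q')}{(n+1)N\Delta}, \qquad \text{where } q' \coloneqq A_H \beta - (n+1)\Delta q.
\]
The integer vector $q'$ has norm $\ll r$, and it is non-zero because $b$ lies on no $r$-cut. By {\bf B}, the left-hand side has absolute value at least $c r^{-\delta_H}$, for a constant $c > 0$. So any $z$ as in the statement is on the same side of every $r$-cut as $b$, and hence lies in $Q$.
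\end{proof}

\section{Proof that {\bf C} and {\bf D} imply {\bf LR}} \label{sec: sufficiency}

In view of Proposition \ref{prop: CD => RB} and Theorem \ref{thm: necessity}, the next result completes the proof of Theorem \ref{thm: main}.

\begin{theorem}
A weakly homogeneous scheme with properties {\bf R} and {\bf B} is {\bf LR}.
\end{theorem}

\begin{proof}
Let $r \geq 1$ and $x, x_0 \in W_\Gamma$. By non-singularity, $x_0$ is interior to $W$ and $P_r$ is constant near $x_0$. So $P_r$ takes the value $P_r(x_0)$ on some $r$-cut region $Q$. Take $b \in Q$ and $c$ from Lemma \ref{lem: barycentre}. Apply Lemma \ref{lem: transference} with $t = b - x$ and $s = \kappa r$, where $\kappa \geq 1$. This gives $\eta \in \Gamma$ with
\[
\|\eta\| \ll \kappa r, \qquad |\ell_H(x + \eta_< - b)| \ll (\kappa r)^{-\delta_H} \leq \kappa^{-1} r^{-\delta_H} \ \text{ for all } H \in \sH.
\]
The implied constants do not depend on $\kappa$, so we can fix $\kappa$, depending only on the scheme, for which $|\ell_H(x + \eta_< - b)| < c r^{-\delta_H}$ for all $H$. Then $x + \eta_< \in Q$, which proves \eqref{eq: LR}.
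\end{proof}

\section{Further remarks and examples} \label{sec: further}

\subsection{Non-convex windows}
In \cite{Wal24} a window is called polytopal if it is compact and the closure of its interior, and its boundary is covered by a finite set $\sH$ of hyperplanes, each having a point $w_H$ near which $W$ agrees with a half-space bounded by $H$. Our proof also recovers the equivalence of (1) and (2) for such windows, which is due to Walton. Indeed, the $\ell_H$ still span the dual of $\intl$ because $W$ is bounded, Lemma \ref{lem: count} needs only the points $w_H$, and cut regions are still interiors of convex polytopes on which $P_r$ is constant.

Only \eqref{eq: slab} needs a new justification. Take $z$ close to $x+\eta_<$ and on no hyperplane of $\sH$. Then $z \in W$ and $z + \gamma_< \notin W$, so the segment between them meets some $H \in \sH$. Hence $\ell_H(\gamma) \neq 0$ and $|\ell_H(z) - a_H| \leq |\ell_H(\gamma)|$. Now let $z$ tend to $x+\eta_<$ along a sequence for which $H$ is constant.

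\subsection{Schemes defined over a number field}
Let $F \subset \R$ be a number field of degree $e \geq 2$. Suppose that $\intl$ is identified with $\R^n$ so that the rational span of $\Gamma_<$ is $F^n$, and that the vertices of $W$ lie in $o + F^n$ for some $o \in \R^n$. We may take the $\ell_H$ to have coefficients in $F$. Then each $\ell_H(\Gamma)$ spans $F$ over $\Q$, so the scheme is weakly homogeneous and $\delta_H = e-1$. As $k = ne$, property {\bf R} holds.

For a non-zero integer vector $q$, the field norm of $L_H(q)$ is a non-zero rational number with bounded denominator, and the other $e-1$ conjugates of $L_H(q)$ have size $\ll \|q\|$. This is Liouville's classical argument, and it gives {\bf B}. So all such schemes are {\bf LR}. The Ammann--Beenker scheme is an instance with $n=2$ and $F = \Q(\sqrt2)$.

\end{document}
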